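\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{xpar}[subsubsection]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\HH}{\mathbf H}
\newcommand{\Af}{\mathbf A}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
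\newcommand{\sB}{\mathscr B}
\newcommand{\bir}{\mathrm{bir}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title[Poles of birational zeta functions]{The poles of birational zeta functions\\ in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the birational monodromy conjecture of Biesbrouck, Budur, Nicaise and Veys for every reduced divisor in a smooth threefold. We prove it in the strong form: every pole of the birational zeta function is a root of the Bernstein--Sato polynomial. We also settle their second question, by constructing, in every dimension at least $3$, a pole of the birational zeta function that is not a pole of the motivic zeta function. The main step is a structure theorem for those divisors on a dlt modification whose candidate pole is not a Bernstein--Sato root.
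\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $X$ be a smooth quasi-projective variety of dimension $n$, let $D\neq 0$ be a reduced effective divisor on $X$, and let $\Sigma\subset D$ be a non-empty closed subset. By \cite{OX}, the pair $(X,D)$ has a projective $\QQ$-factorial {\sffamily dlt modification} $\mu\colon Y\to X$. This is a birational morphism, an isomorphism over $X\smallsetminus D$, such that $(Y,\Delta)$ is dlt and $K_Y+\Delta$ is $\mu$-nef, where $\Delta=\sum_iE_i$ is the reduced preimage of $D$. We write
\[
 \mu^*D=\sum_iN_iE_i,\qquad K_{Y/X}=\sum_i(\nu_i-1)E_i .
\]
A {\sffamily stratum} is an irreducible component of an intersection of one or more of the $E_i$.

Let $\sB$ be the ring freely spanned by the birational classes $\{V\}$ of complex varieties, localized at $\LL=\{\Af^1\}$. The {\sffamily birational zeta function} of Biesbrouck--Budur--Nicaise--Veys \cite{BBNV} is
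\begin{equation}\label{EQ:bir}
 Z^{\bir}_{X,D,\Sigma}(T)\;=\sum_{\substack{V\text{ stratum}\\ \mu(V)\subset\Sigma}}\{V\}\prod_{E_i\supset V}\frac{\LL}{u_i-1}\;\in\;\sB[[T]],
 \qquad u_i:=\LL^{\nu_i}T^{-N_i}.
\end{equation}
We omit $\Sigma$ when $\Sigma=D$. By \cite[Theorem 1.4 and \S2]{BBNV}, this series does not depend on $\mu$. It is the generating series of the birational classes of those components of the contact loci of $D$ that come from dlt valuations.

This paper is about the poles of \eqref{EQ:bir}. We show that they are Bernstein--Sato roots when $n=3$ (Theorem~\ref{T:A}), although they need not be poles of the motivic zeta function (Theorem~\ref{T:B}). In particular:

\begin{theorem*}
The birational monodromy conjecture holds in dimension $3$.
\end{theorem*}

\subsection{Two questions, and statement of results}

\begin{xpar}[Conventions on poles]
A finite set $P\subset\QQ$ is a {\sffamily set of candidate poles} for a series $Z\in\sB[[T]]$ if
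\[
 Z\in\sB[T]\left[\frac1{1-\LL^{-a}T^b}\;:\;a\in\ZZ,\ b\in\ZZ_{>0},\ -\frac ab\in P\right].
\]
A {\sffamily pole} of $Z$ is a number that lies in every such set. We use the same terms for the motivic zeta function $Z^{\mot}_{X,D,\Sigma}$ of Denef--Loeser \cite{DL}, with $K_0(\mathrm{Var}_\CC)[\LL^{-1}]$ in place of $\sB$. For $x\in D$, we write $b_{D,x}(s)$ for the Bernstein--Sato polynomial at $x$ of a local equation of $D$.
\end{xpar}

\begin{xpar}\label{X:questions}
The following are Questions 1.5 and 1.6 of \cite{BBNV}.
\begin{enumerate}
\item (Birational monodromy conjecture.) If $s_\circ$ is a pole of $Z^{\bir}_{X,D}$, is $\exp(2\pi\sqrt{-1}s_\circ)$ a monodromy eigenvalue of $D$ at some point of $D$?
\item Is every pole of $Z^{\bir}_{X,D}$ a pole of $Z^{\mot}_{X,D}$?
\end{enumerate}
For germs of plane curves, (ii) is proved in \cite{BBNV}, and (i) is deduced there from Loeser's theorem \cite{Loe}. A positive answer to (ii) in general would make (i) a consequence of the motivic monodromy conjecture. We know of no earlier result on either question for arbitrary divisors in a dimension $n\geq3$.
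\end{xpar}

\begin{thmx}\label{T:A}
Let $n=3$. The roots of the polynomials $b_{D,x}$, for $x\in\Sigma$, form a set of candidate poles for $Z^{\bir}_{X,D,\Sigma}$.
\end{thmx}

By Malgrange and Kashiwara \cite{Mal,Kas}, if $b_{D,x}(s_\circ)=0$, then $\exp(2\pi\sqrt{-1}s_\circ)$ is a monodromy eigenvalue at points of $D$ arbitrarily close to $x$. So Theorem~\ref{T:A} answers \ref{X:questions}(i) for $n=3$. We do not settle (i) for $n\geq4$, and \S\ref{S:further} explains where our argument stops. For \ref{X:questions}(ii) the answer is negative in all dimensions $n\ge3$:

\begin{thmx}\label{T:B}
Let $q_1,q_2\in\CC[x,y,z]$ be general quadratic forms, and let $D\subset X=\Af^3$ be the reduced divisor defined by
\[
 f\;=\;x\,y\,(y-q_1)(y-q_2)\prod_{c\in\{-1,0,1\}}(yz-x^2-cxz).
\]
Let $\Sigma$ be $D$ or $\{0\}$. Then $-\frac3{10}$ is a pole of $Z^{\bir}_{X,D,\Sigma}$, and it is not a pole of $Z^{\mot}_{X,D,\Sigma}$. The same holds after taking the product of $X$, $D$ and $\Sigma$ with an affine space.
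\end{thmx}

\begin{xpar}
Thus Theorem~\ref{T:A} cannot be reached through the motivic zeta function, as it is for curves. We deduce it from a geometric statement, for which we need some terms. Fix a component $E$ of $\Delta$, put $\sigma=\nu_E/N_E$, and define $\Delta_E$ by adjunction: $K_E+\Delta_E=(K_Y+\Delta)|_E$. The {\sffamily boundary curves} of $E$ are the components of $\Delta_E$ of coefficient $1$. A {\sffamily corner} is a point where two of them meet. A boundary curve $\Gamma$ is a component of $E\cap E_j$ for a unique $E_j\neq E$, and we set
\[
 (\nu_\Gamma,N_\Gamma)=(\nu_j,N_j),\qquad \alpha_\Gamma=\nu_\Gamma-\sigma N_\Gamma,\qquad u_\Gamma=\LL^{\nu_\Gamma}T^{-N_\Gamma}.
\]
When we blow up a corner, we regard the exceptional curve as a boundary curve, whose pair $(\nu,N)$ is the sum of the pairs of the two curves through the corner. Such a blow-up is crepant.
\end{xpar}

\begin{thmx}\label{T:C}
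Let $n=3$, and suppose that $b_{D,x}(-\sigma)\neq0$ for all $x\in\mu(E)$. Then there are a composition $\tau\colon\widehat E\to E$ of blow-ups of corners and a proper morphism $g\colon\widehat E\to C$ onto a smooth curve, with general fibre $\PP^1$, such that:
\begin{enumerate}
\item The fibres of $g$ map to points of $X$, and $\tau^*(K_E+\Delta_E)$ is numerically trivial on them.
\item The boundary curves of $\widehat E$ are two disjoint sections $S_+,S_-$ with $\alpha_{S_+}=-\alpha_{S_-}\neq0$, together with all components of finitely many fibres.
\item Near each of these fibres, $\widehat E$ is the toroidal model of $C\times\Gm$ given by a unimodular fan whose support is a half-plane. The two outer rays correspond to $S_\pm$.
\item Either $\tau$ is the identity, or $\mu(E)$ is a point and $\tau$ contracts at least one of $S_\pm$.
\end{enumerate}
\end{thmx}

\begin{xpar}[Relation to earlier work]
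Zeta functions on dlt modifications were first considered by Xu \cite{Xu}; see also \cite{NPV}. Our proof draws on three ideas from work on the classical monodromy conjecture.

The first is Loeser's \cite{Loe}: a root arises when the residue of $f^{-\sigma}dx$ along an exceptional divisor is not exact. Esterov \cite{Est} recently used it for motivic poles of order at least $n-1$, and Budur--Shi--Zuo \cite{BSZ} used it for the poles that they call remarkable. The latter pass from a non-zero residue class to a root by logarithmic duality and Serre vanishing. Proposition~\ref{P:exact} is a $\sD$-module version of that step, in which the positivity comes from the nefness of $K_Y+\Delta$.

The second is that logarithmic vector fields can obstruct a root. For homogeneous polynomials this appears in \cite{Wal,BV}. The third is the cancellation of candidate poles along ruled exceptional surfaces, studied by Veys \cite{Vey93,Vey06}.

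We collect tools in \S\ref{S:tools} and prove Theorem~\ref{T:B} in \S\ref{S:example}. Theorems~\ref{T:C} and~\ref{T:A} are proved in \S\ref{S:proof}.
\end{xpar}

\section{Tools}\label{S:tools}

From now on $n=3$.

\subsection{Adjunction and vanishing}

\begin{xpar}\label{X:dlt}
We use the following facts from \cite[Chapter 4]{Kol13}. The strata of $\Delta$ are normal, and $(Y,\Delta)$ has simple normal crossings (snc) at their generic points. For a component $E$ of $\Delta$, the pair $(E,\Delta_E)$ is dlt. Its boundary curves and corners are the strata properly contained in $E$. Its log canonical places are the boundary curves and the curves obtained by repeatedly blowing up corners.

The remaining components of $\Delta_E$ are the curves in $E$ along which $Y$ is singular. They have coefficients $1-1/r$ with $r\geq2$, and we call them {\sffamily fractional curves}. If $E$ is complete, then the nef divisor $K_E+\Delta_E$ is semiample when $\mu(E)$ is a point, by log abundance for surfaces \cite{FM}.
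\end{xpar}

\begin{xpar}\label{X:vanishing}
Let $S$ be a smooth surface, $B=\sum B_j$ an snc divisor and $\sM$ a line bundle on $S$. Suppose that $\sM^{-1}\sim_\QQ G+\sum\varepsilon_jB_j$ with $0\leq\varepsilon_j<1$.
\begin{enumerate}
\item (Kawamata--Viehweg.) If $S$ is projective and $G$ is nef and big, then $H^1(S,\sM)=0$.
\item (Esnault--Viehweg \cite[Theorem 3.2]{EV92}.) Let $S$ be projective. An isomorphism $\sM^{-m}\simeq\sO(\sum m\varepsilon_jB_j)$ gives $\sM$ a logarithmic connection with finite monodromy and residues $\varepsilon_j$. The Hodge spectral sequence of $\Omega^\bullet_S(\log B)\otimes\sM$ degenerates at $E_1$.
\item (Koll\'ar; see \cite[Theorem 6.3]{Fuj}.) Let $g\colon S\to C$ be a projective morphism onto a smooth curve, and let $G\sim_\QQ g^*A$. Then the sheaves $R^ig_*(K_S\otimes\sM^{-1})$ are torsion-free. If $C$ is projective and $\deg A>0$, they have no $H^1$.
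\end{enumerate}
In the situation of (iii), relative duality gives
\begin{equation}\label{EQ:R1}
 R^1g_*\sM\;\simeq\;\mathscr{H}\!om\bigl(g_*(K_S\otimes\sM^{-1}),K_C\bigr).
\end{equation}
\end{xpar}

\begin{lemma}\label{L:flat-sections}
Let $\sM$ be a line bundle on a smooth complete connected curve, with a logarithmic connection that has finite monodromy and non-negative residues. Then the connection kills every global section of $\sM$.
\end{lemma}

\begin{proof}
The degree of $\sM$ is minus the sum of the residues. If there is a section $\eta\neq0$, all residues therefore vanish. Some power $\sM^m$ then has a nowhere vanishing horizontal section, and $\eta^m$ is a constant multiple of it.
\end{proof}

\subsection{Sums over cones}

\begin{xpar}
All cancellations in this paper come from the identity
\begin{equation}\label{EQ:basic}
 1+\frac1{a-1}+\frac1{b-1}\;=\;\frac{ab-1}{(a-1)(b-1)} .
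\end{equation}
The left side vanishes when $ab=1$. After division by $ab-1$, the identity says that a sum like \eqref{EQ:bir} is unchanged when a corner is blown up.
\end{xpar}

\begin{lemma}\label{L:half-plane}
Let $\mathbf n_0,\mathbf n_1,\dots,\mathbf n_{r+1}=-\mathbf n_0$ be the primitive generators, in order, of a unimodular fan in $\ZZ^2$ whose support is a half-plane. Let $\chi$ be a character of $\ZZ^2$ with values in a field, such that $a_k:=\chi(\mathbf n_k)\neq1$ for all $k$. Then
\[
 \sum_{k=1}^r\frac1{a_k-1}+\sum_{k=0}^r\frac1{(a_k-1)(a_{k+1}-1)}\;=\;0 .
\]
\end{lemma}

\begin{proof}
It suffices to treat the generic character. The fan arises from one with $r=1$ by repeatedly inserting the sum of two adjacent generators. By \eqref{EQ:basic}, such an insertion does not change the left side. For $r=1$ the left side vanishes by \eqref{EQ:basic}, since $a_0a_2=1$.
\end{proof}

\section{A birational pole that is not a motivic pole}\label{S:example}

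In this section we prove Theorem~\ref{T:B}. The idea is that a boundary curve with $\alpha=1$ has no effect on the motivic residue, while it does affect the birational one.

\subsection{A log resolution that is a dlt modification}

\begin{xpar}[The tangent cone]\label{X:cone}
Let $\ell_x,\ell_y,\ell_z$ be the coordinate lines in $\PP^2$, and let $Q_c$ be the conic $yz=x^2+cxz$. The initial form of $f$ has degree $10$, and its divisor is $\ell_x+3\ell_y+Q_{-1}+Q_0+Q_1$.

The conics have contact of order $3$ at $[0:1:0]$. Three blow-ups separate them, with exceptional curves $P_1,P_2,P_3$. All five curves pass through $[0:0:1]$, where $\ell_y$ is tangent to $Q_0$. Two blow-ups separate them, with exceptional curves $O_1,O_2$. Let $S$ be the resulting surface, and let $B$ be the snc divisor formed by these ten curves. It has fourteen corners:
\begin{gather*}
 \ell_xP_1,\quad P_1P_2,\quad P_2P_3,\quad P_3Q_0,\quad P_3Q_{\pm1},\quad \ell_yQ_{\pm1},\\
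 O_1\ell_x,\quad O_1Q_{\pm1},\quad O_1O_2,\quad O_2Q_0,\quad O_2\ell_y .
\end{gather*}
For $\Gamma\subset B$, let $A_\Gamma$ be its log discrepancy over $\PP^2$. Let $m_\Gamma$ and $n_\Gamma$ be the orders along $\Gamma$ of the initial form and of $y$. Put $d_\Gamma=10A_\Gamma-3m_\Gamma$.
\[
\begin{array}{c|cccccccc}
 \Gamma&\ell_x&\ell_y&Q_c&P_1&P_2&P_3&O_1&O_2\\ \hline
 A_\Gamma&1&1&1&2&3&4&2&3\\
 m_\Gamma&1&3&1&4&7&10&7&11\\
 n_\Gamma&0&1&0&0&0&0&1&2\\
 d_\Gamma&7&1&7&8&9&10&-1&-3
\end{array}
\]

The divisor $K_S+B$ is nef. Indeed, the $2$-form with logarithmic poles along the nodal cubic $\ell_y+Q_1$ shows that $K_S+B$ is linearly equivalent to an effective divisor supported on $B$. Each component of $B$ is rational and contains at least two corners, so $K_S+B$ has non-negative degree on it.
\end{xpar}

\begin{xpar}[The threefold]
Let $Y_0\to S$ be the total space of the pull-back of $\sO_{\PP^2}(-1)$. It is projective and birational over $\Af^3$. Let $E$ be its zero section, and let $V_{\Gamma,0}$ be the preimage of $\Gamma\subset B$. For each $\Gamma$ in turn, and for $k=1,\dots,n_\Gamma$, blow up the curve $E\cap V_{\Gamma,k-1}$ and call the exceptional divisor $V_{\Gamma,k}$. We keep the same names for strict transforms. These four blow-ups give a smooth threefold $Y$, and $Y\to\Af^3$ is an isomorphism outside $D$. On $Y$ we have $E\simeq S$, and $E$ meets exactly the divisors $V_{\Gamma,n_\Gamma}$, along the curves $\Gamma$.

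The ideal $(y)+(x,y,z)^2$ pulls back on $Y_0$ to
\[
 \sO(-E)\cdot\Bigl(\sO\bigl(-\textstyle\sum_\Gamma n_\Gamma V_{\Gamma,0}\bigr)+\sO(-E)\Bigr).
\]
So it is invertible on $Y$, and near $E$ it is generated by $y$. The strict transforms $F_1,F_2$ of $y=q_1$ and $y=q_2$ are therefore general members of a base point free system, and they do not meet $E$. By Bertini's theorem, the reduced preimage
\[
 \Delta=E+\sum V_{\Gamma,k}+F_1+F_2
\]
of $D$ is snc. We have only blown up strata, so $K_Y+\Delta$ is the pull-back of $K_S+B$ plus $F_1+F_2$. This is nef over $\Af^3$. Thus $Y$ is both a log resolution and a dlt modification.
\end{xpar}

\begin{xpar}[Numerical data]\label{X:data}
The pair $(\nu,N)$ equals $(3,10)$ for $E$ and $(1,1)$ for $F_1,F_2$. For $V_{\Gamma,k}$ it equals
\[
 \bigl(A_\Gamma+3k,\;\;10k+m_\Gamma-2(n_\Gamma-k)\bigr).
\]
This pair has ratio $\frac3{10}$ only if $10A_\Gamma=3(m_\Gamma-2(n_\Gamma-k))$. That forces $A_\Gamma=3$ and $m_\Gamma$ even, which the table excludes. Hence $E$ is the only component of $\Delta$ with ratio $\frac3{10}$.

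The substitution $\LL=q^{10}$, $T=q^3$ identifies $\ZZ[\LL^{\pm1},T^{\pm1}]/(u_E-1)$ with $\ZZ[q^{\pm1}]$. It sends $u_\Gamma$ to $q^{d_\Gamma}$.
\end{xpar}

\subsection{The two residues}

\begin{proof}[Proof of Theorem~\ref{T:B}]
We begin with $Z^\bir$. Apply the ring homomorphism $\sB\to\ZZ[\LL^{\pm1}]$ that sends $\{V\}$ to $\LL^{\dim V}$. By \ref{X:data}, only the strata in $E$ can give a pole along $u_E=1$. They all lie over $0$, and they contribute
\[
 \frac{\LL^3}{u_E-1}\Bigl(1+\sum_\Gamma\frac1{u_\Gamma-1}+\sum_{\text{corners }\Gamma\Gamma'}\frac1{(u_\Gamma-1)(u_{\Gamma'}-1)}\Bigr).
\]
On $u_E=1$ the bracket is a rational function of $q$. At $q=0$, the function $1/(q^{d}-1)$ equals $-1$ if $d>0$, and $0$ if $d<0$. Eight curves have $d_\Gamma>0$, and they meet one another in eight corners. So the bracket takes the value $1-8+8=1$ at $q=0$. It is therefore non-zero, and $-\frac3{10}$ is a pole of $Z^\bir$.

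We turn to $Z^{\mot}$, computed on $Y$ by the formula of Denef--Loeser \cite{DL}. Up to a normalizing power of $\LL$, the strata in $E$ contribute
\[
 \frac{\LL-1}{u_E-1}\cdot\Psi,\qquad
 \Psi=\sum_{I}[S_I^\circ]\prod_{\Gamma\in I}w_\Gamma,\qquad w_\Gamma=\frac{\LL-1}{u_\Gamma-1}.
\]
Here $I$ runs over the sets of components of $B$, and $S_I^\circ$ consists of the points lying on exactly the curves in $I$. Each $[S_I^\circ]$ is a polynomial in $\LL$. It suffices to prove that $\Psi$ vanishes under the substitution of \ref{X:data}. For then the Laurent polynomial $\Psi\prod_\Gamma(u_\Gamma-1)$ is divisible by $u_E-1$, and $Z^\mot$ has a set of candidate poles without $-\frac3{10}$.

After the substitution, $w_{P_3}=1$. So we may delete $P_3$ from $B$ without changing $\Psi$. For the same reason we may add $\ell_z$ to $B$, with $d_{\ell_z}=10$. The pencil $(Q_c)$ defines a fibration $S\to\PP^1$. The horizontal curves that remain are two disjoint sections, $O_1$ and $\ell_y$, and \eqref{EQ:basic} gives
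\begin{equation}\label{EQ:fibre}
 (\LL-1)+w_{O_1}+w_{\ell_y}=0 .
\end{equation}
Over $\PP^1\smallsetminus\{0,\infty\}$, the surface $S$ is a $\PP^1$-bundle with these two sections. By \eqref{EQ:fibre}, this part contributes $0$ to $\Psi$.

The fibre over $0$ is $O_2+Q_0$, and both sections meet $O_2$. By \eqref{EQ:fibre} it contributes
\[
 w_{O_2}\bigl(\LL-2+w_{O_1}+w_{\ell_y}\bigr)+w_{Q_0}(\LL+w_{O_2})=-w_{O_2}+w_{Q_0}(\LL+w_{O_2}).
\]
This is $0$, because $u_{Q_0}=q^7=\LL u_{O_2}$.

The fibre over $\infty$ forms, with the two sections, the chain $O_1,\ell_x,P_1,P_2,\ell_z,\ell_y$. The exponents $d_\Gamma$ along the chain are $-1,7,8,9,10,1$. These are the values of $(a,b)\mapsto7b-a$ on
\[
 (1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (-3,1),\ (-1,0).
\]
So this fibre contributes $(\LL-1)^2$ times the sum in Lemma~\ref{L:half-plane}, which is $0$. Hence $\Psi=0$.

Finally, a product with an affine space multiplies both zeta functions by a power of $\LL$.
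\end{proof}

\section{Proof of the birational monodromy conjecture in dimension three}\label{S:proof}

\subsection{Exactness of the residue form}\label{SS:exact}

In \S\ref{SS:exact} and \S\ref{SS:geometry} we assume the hypothesis of Theorem~\ref{T:C}. Since $-1$ is always a root, $\sigma\neq1$. So $E$ is exceptional, and $\mu(E)$ is a point or a curve.

We replace $X$ by a small affine neighbourhood of an arbitrary point of $\mu(E)$. Then $D=\dv(f)$, there is a nowhere vanishing $3$-form $\omega$, and there is a functional equation. We write it for the right action of $\sD_X$ on top forms:
\begin{equation}\label{EQ:bernstein}
 b(s)\,\omega f^s=(\omega f^{s+1})\cdot P,\qquad P\in\sD_X[s],\quad b(-\sigma)\neq0 .
\end{equation}

\begin{xpar}[Conventions for this section]
Let $\rho\colon W\to Y$ be a projective log resolution that is an isomorphism over the snc locus of $(Y,\Delta)$; see \cite[Theorem 10.45]{Kol13}. Put $\pi=\mu\rho$. Let $\Theta=\sum W_j$ be the reduced preimage of $D$, with numerical data $(\nu_j,N_j)$. Write
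\[
 \rho^*\Bigl(\sum\nu_iE_i\Bigr)=\sum\gamma_jW_j,\qquad a_j=\gamma_j-\sigma N_j,\qquad G=\sum a_jW_j .
\]
Then $G\sim_\QQ\rho^*(K_Y+\Delta)$ is $\pi$-nef. The number $\delta_j=\nu_j-\gamma_j\geq0$ is the log discrepancy of $W_j$ for $(Y,\Delta)$. Let $\varepsilon_j$ be its fractional part, and put $\Lambda_0=\sum\lceil\gamma_j\rceil W_j$.

Let $S\subset W$ be the strict transform of $E$. Put $B_j=W_j\cap S$ for $W_j\neq S$, and $B=\sum B_j$. The connection $\nabla=d-\sigma\,df/f$ on $\sO_W(-\Lambda_0)$ has residue $a_j+\varepsilon_j$ along $W_j$, and this residue is $0$ along $S$. So $\nabla$ induces a logarithmic connection, with finite monodromy, on
\[
 \sM=\sO_W(-\Lambda_0)|_S,\qquad\text{and we have}\qquad\sM^{-1}\sim_\QQ G|_S+\sum\varepsilon_jB_j .
\]
\end{xpar}

\begin{xpar}[The residue form]\label{X:residue}
The residue of $\omega$ along $S$ is a section
\[
 \omega_S\in H^0\bigl(S,\Omega^2_S(\log B)\otimes\sM\bigr)
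\]
with zero divisor $\sum\lfloor\delta_j\rfloor B_j$. By \ref{X:dlt}, the components of $B$ that are not contracted on $E$ are the boundary curves, where $\delta_j=0$, and the fractional curves, where $\delta_j=1/r$ and $a_j=0$. In particular, the zero divisor of $\omega_S$ is contracted on $E$.

We also view $\omega_S$ as the multivalued $2$-form $\omega_E=\mathrm{Res}_E(f^{-\sigma}\omega)$, a power of which is a rational pluricanonical form on $E$. It satisfies
\begin{equation}\label{EQ:divisor}
 \dv(\omega_E)+\Delta_E\;=\;G_E\;:=\sum_{\Gamma\text{ boundary curve}}\alpha_\Gamma\Gamma .
\end{equation}
The divisor $G|_S$ is the pull-back of $G_E$. Formula \eqref{EQ:divisor} remains true after blowing up corners.
\end{xpar}

\begin{proposition}\label{P:exact}\
\begin{enumerate}
\item The class of $\omega_S$ in $\HH^2\bigl(S,\Omega_S^\bullet(\log B)\otimes\sM\bigr)$ is zero.
\item Suppose that $\mu(E)$ is a curve, and let $F$ be a connected component of a general fibre of $S\to\mu(E)$. Then some global section of $\sM|_F$ is not killed by $\nabla$.
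\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the localization of $\CC[s]$ at $(s+\sigma)$. For an integral divisor $\Lambda=\sum\lambda_jW_j$, consider the logarithmic de Rham complex
\[
 K_\Lambda=\Omega_W^{3+\bullet}(\log\Theta)(-\Lambda)f^s\otimes_{\sO_W}\pi^*\sD_X\otimes_\CC R ,
\]
formed with the left $\sD_W$-module structure of $\pi^*\sD_X$. Let $K_*$ be the union of all the $K_\Lambda$. Since $W\smallsetminus\Theta=X\smallsetminus D$ is affine,
\[
 \HH^0(W,K_*)=\Omega^3(X\smallsetminus D)f^s\otimes R .
\]
Under this identification, the class of $\beta f^s\otimes P$ is $(\beta f^s)\cdot P$.

\emph{Step 1: changing $\Lambda$.} Let $y$ be a local coordinate defining $W_j$. On $K_\Lambda/K_{\Lambda+W_j}$, the Lie derivative along $y\partial_y$ is multiplication by $\lambda_j+sN_j$. By Cartan's formula it is homotopic to zero. So $K_{\Lambda+W_j}\to K_\Lambda$ is a quasi-isomorphism unless $\lambda_j=\sigma N_j$. It is always one after tensoring with $\CC(s)$.

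Choose an effective $\pi$-exceptional divisor $\Xi$ such that $-\Xi$ is $\pi$-ample. For a small rational $\epsilon>0$, the divisor $G-\epsilon(\Xi+\pi^*D)$ is $\pi$-ample. Its coefficient along $W_j$ is positive if $a_j>0$, and negative if $a_j\leq0$. Let $\Lambda_1$ be a sufficiently large integral multiple of it.

If $a_j>0$, the coefficients of both $\Lambda_0$ and $\Lambda_1$ along $W_j$ exceed $\sigma N_j$. If $a_j\leq0$ and $\sigma N_j\in\ZZ$, both are at most $\sigma N_j$. Hence $K_{\Lambda_0}$ and $K_{\Lambda_1}$ are joined by a chain of quasi-isomorphisms.

\emph{Step 2: the map $\HH^0(W,K_{\Lambda_0})\to\HH^0(W,K_*)$ is injective.} By Step 1, the kernel is $R$-torsion. So it suffices to show that $\HH^0(W,K_{\Lambda_1})$ has no $(s+\sigma)$-torsion. This will follow from the vanishing of $\HH^{-1}\bigl(W,K_{\Lambda_1}/(s+\sigma)\bigr)$.

Consider the complex of right $\sD_W$-modules
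\[
 M=\Omega_W^{3+\bullet}(\log\Theta)(-\Lambda_1)f^{-\sigma}\otimes_{\sO_W}\sD_W .
\]
Locally it is the Koszul complex of three commuting operators, each of the form $y_k\partial_k+\text{constant}$ or $\partial_k$. Their symbols form a regular sequence, so $M$ resolves a holonomic module. The wedge product pairs $\Omega_W^p(\log\Theta)$ perfectly with $\Omega_W^{3-p}(\log\Theta)(-\Theta)$. So the holonomic dual of $M$ is
\[
 \mathbf DM=\Omega_W^{3+\bullet}(\log\Theta)(\Lambda_1-\Theta)f^{\sigma}\otimes_{\sO_W}\sD_W ;
\]
compare \cite[Appendix A]{EV86}.

By Serre vanishing, the sheaves $\Omega_W^p(\log\Theta)(\Lambda_1-\Theta)$ have no higher direct images under $\pi$. Hence $\pi_+\mathbf DM$ has cohomology only in degrees $\leq0$. Duality commutes with proper direct images and is exact on holonomic modules \cite[\S\S2.6--2.7]{HTT}. So
\[
 \pi_+M=R\pi_*\bigl(K_{\Lambda_1}/(s+\sigma)\bigr)
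\]
has cohomology only in degrees $\geq0$. Since $X$ is affine, this gives the required vanishing.

\emph{Step 3: taking residues.} We have $\nu_j\geq\lceil\gamma_j\rceil$, so $\omega f^s\otimes1$ and $f\omega f^s\otimes P$ are sections of $K^0_{\Lambda_0}$. By \eqref{EQ:bernstein} and Step 2,
\[
 b(s)\,[\omega f^s\otimes1]=[f\omega f^s\otimes P]\qquad\text{in }\HH^0(W,K_{\Lambda_0}).
\]
Let $e$ be a section of a left $\sD_X$-module $\mathscr E$. Apply the map $\sD_X\to\mathscr E$ with $1\mapsto e$, put $s=-\sigma$, and take residues along $S$. The right side becomes $0$, because $f$ vanishes on $S$. Since $b(-\sigma)\neq0$, we get
\[
 [\omega_S\otimes e]=0\qquad\text{in }\HH^2\bigl(S,\Omega_S^\bullet(\log B)\otimes\sM\otimes(\pi|_S)^*\mathscr E\bigr).
\]
The choice $\mathscr E=\sO_X$, $e=1$ proves (i).

For (ii), take $t\in\sO(X)$ non-constant on $\mu(E)$, and subtract a general constant from it. Then $H=\{t=0\}\subset S$ is a disjoint union of components of general fibres. Take $\mathscr E=\sO_X[1/t]/\sO_X$ and $e=1/t$. By the usual comparison of logarithmic and meromorphic forms along $H$, the map $\beta\mapsto\frac{dt}t\wedge\beta$ is a quasi-isomorphism from $\Omega_H^{\bullet-1}(\log B)\otimes\sM$ to the complex above. So on each component of $H$ the non-zero form $\omega_S/dt$ has zero class in $\HH^1$. On a curve this means that it equals $\nabla\eta$ for a global section $\eta$ of $\sM$.
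\end{proof}

\subsection{Scaling fields and rulings}\label{SS:geometry}

\begin{definition}\label{D:scaling}
A {\sffamily scaling field} on an open subset of $E$ is a regular vector field $\xi$, tangent to all components of $\Delta_E$, whose Lie derivative satisfies $L_\xi\omega_E=\omega_E$.

A {\sffamily ruling} of $E$ is a proper morphism $g\colon E\to C$ onto a smooth curve, with connected fibres that map to points of $X$, such that $K_E+\Delta_E$ has degree $0$ on a general fibre and $G_E$ has a horizontal component.

We use both terms also for blow-ups of $E$ at corners.
\end{definition}

\begin{xpar}\label{X:ruling}
Let $F$ be a general fibre of a ruling. By \eqref{EQ:divisor}, $G_E|_F$ is a non-zero divisor of degree $0$. So $F$ meets the boundary curves in at least two points. It follows that $F\simeq\PP^1$, and that the horizontal part of $\Delta_E$ consists of two sections $S_\pm$ with $\alpha_{S_+}=-\alpha_{S_-}\neq0$. By nefness, $K_E+\Delta_E$ is numerically trivial on every fibre. The two sections may still meet at this stage.
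\end{xpar}

\begin{lemma}\label{L:field}
Let $E^\circ\subset E$ be open, with preimage $S^\circ\subset S$. If $H^1(S^\circ,\sM)=0$, then $E^\circ$ has a scaling field. In particular, a ruling of $E$ has a scaling field over every affine open subset of its base.
\end{lemma}

\begin{proof}
In the Hodge spectral sequence on $S^\circ$, the term $E^{2,0}$ receives only $d_1$ from $E_1^{1,0}$ and $d_2$ from $E_2^{0,1}=0$. So Proposition~\ref{P:exact}(i) gives $\omega_S=\nabla\eta$ with $\eta\in H^0(S^\circ,\Omega^1_S(\log B)\otimes\sM)$. Define $\xi$ by $\iota_\xi\omega_S=\eta$. By \ref{X:residue}, $\xi$ is regular and tangent to $\Delta_E$ at the generic point of every curve in $E^\circ$. Since $E$ is normal, $\xi$ is regular on $E^\circ$. Cartan's formula gives $L_\xi\omega_E=\omega_E$.

Given a ruling, let $g$ also denote the map $S\to C$. Its general fibre is $\PP^1$, and $G|_S$ is numerically trivial on all its fibres. So $G|_S$ is $\QQ$-linearly equivalent to a pull-back from $C$. On a general fibre, $K_S\otimes\sM^{-1}$ has degree $-2$. Hence $R^1g_*\sM=0$ by \eqref{EQ:R1}, which gives the last statement.
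\end{proof}

The next lemma treats the one case in which the differential $d_2$ has to be examined.

\begin{lemma}\label{L:kappa-one}
Suppose that $\mu(E)$ is a point and that $K_E+\Delta_E$ has Iitaka dimension $1$. Then its Iitaka fibration is a ruling.
\end{lemma}

\begin{proof}
Let $g\colon S\to C$ be the induced fibration, so that $G|_S\sim_\QQ g^*A$ with $\deg A>0$. Suppose that $G_E$ is vertical. Then the residues of $\nabla$ on a general fibre are among the $\varepsilon_j$, so Lemma~\ref{L:flat-sections} applies to that fibre.

By Proposition~\ref{P:exact}(i), on some open cover of $S$ there are sections $\eta_k$ of $\Omega^1_S(\log B)\otimes\sM$ and a cocycle $(\varphi_{kl})$ in $\sM$ such that
\[
 \nabla\eta_k=\omega_S,\qquad \eta_k-\eta_l=\nabla\varphi_{kl}.
\]
By \ref{X:vanishing}(iii), \eqref{EQ:R1} and Serre duality, $H^0(C,R^1g_*\sM)=0$. So $H^1(S,\sM)=H^1(C,g_*\sM)$. After changing $(\eta,\varphi)$ by a coboundary and gluing, we may therefore assume that the cover is pulled back from $C$.

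Let $\sN\subset g_*(\Omega_S^1(\log B)\otimes\sM)$ be the subsheaf of forms that restrict to zero on general fibres. By Lemma~\ref{L:flat-sections}, $(\eta_k-\eta_l)$ is a cocycle in $\sN$. Take $m$ large and divisible, let $H_0\in|mA|$ be general, and put $H=g^*H_0$. Then $H^1(C,\sN(H_0))=0$. So there is a global section $\eta'$ of $\Omega_S^1(\log(B+H))\otimes\sM$ that differs from each $\eta_k$ by a section of $\sN(H_0)$.

We have $\sM^{-m}\simeq\sO(H+\sum m\varepsilon_jB_j)$. Let $\nabla'$ be the corresponding connection. By \ref{X:vanishing}(ii), $\nabla'\eta'=0$. Let $F$ be a component of $H$, defined by a local parameter $x$ on $C$. In a neighbourhood of $F$ we can write
\[
 \eta'=\eta_k+\varphi\frac{dx}x,\qquad\nabla'=\nabla''+\frac1m\frac{dx}x ,
\]
where $\varphi$ is a section of $\sM$ and $\nabla''$ has no pole along $F$. The residue of $\nabla'\eta'=0$ along $F$ gives $\eta_k|_F=m\nabla''(\varphi|_F)$. This is zero by Lemma~\ref{L:flat-sections}.

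As $H_0$ is general, $\eta_k$ restricts to zero on all general fibres. Over a dense open subset of $C$ we thus have $\eta_k=\psi\,dx$, with $\psi$ a section of $\sM$. By Lemma~\ref{L:flat-sections} once more, $\omega_S=\nabla\psi\wedge dx=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:torus}
Suppose that $\mu(E)$ is a point and that $E$ has a scaling field. Then there is a composition $\tau\colon\widehat E\to E$ of blow-ups of corners such that $\widehat E$ has a ruling and a scaling field. Either $\tau$ is the identity, or it contracts at least one of the two sections of the ruling.
\end{lemma}

\begin{proof}
The surface $E$ is projective, and the scaling field lies in the Lie algebra of $\mathrm{Aut}^0(E,\Delta_E)$. By \eqref{EQ:divisor}, this group acts on a power of $\omega_E$ through a character, which is therefore non-trivial. A non-trivial character of a connected algebraic group is non-trivial on some subgroup $\Gm$. We fix such a subgroup.

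Take an equivariant resolution $E'\to E$ on which the rational quotient by $\Gm$ is a morphism $g\colon E'\to C$. Its general fibre is an orbit closure $F\simeq\PP^1$. It has two sections $S_\pm$ of fixed points, and every other invariant curve is vertical. Let $c_\pm\leq1$ be the coefficients of $S_\pm$ in the crepant pull-back of $\Delta_E$. This pull-back is invariant, so nefness gives
\[
 0\leq(K_E+\Delta_E)\cdot F=-2+c_++c_- .
\]
Thus $c_\pm=1$, and equality holds. Moreover, in a fibre coordinate $y$ on which $\Gm$ acts by scaling, $\omega_E$ is $y^a\,dy/y$ times a form on $C$, with $a\neq0$. So $\alpha_{S_\pm}=\pm a$.

The curves $S_\pm$ are log canonical places. Let $\tau$ be the minimal sequence of blow-ups of corners that makes both appear. It is equivariant, and we may assume that $E'$ dominates $\widehat E$. The curves contracted by $E'\to\widehat E$ are invariant and differ from $S_\pm$, so they are vertical. Hence $g$ descends to a ruling of $\widehat E$. Finally, the scaling field vanishes at every corner, so it lifts to $\widehat E$.
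\end{proof}

\begin{proposition}\label{P:ruling}
There is a morphism $\tau\colon\widehat E\to E$ as in Theorem~\ref{T:C}(iv) and a ruling of $\widehat E$ that has scaling fields locally over its base. If $\mu(E)$ is a curve, this ruling is the Stein factorization of $E\to\mu(E)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:field} and~\ref{L:torus}, it suffices to find a ruling of $E$ or, when $\mu(E)$ is a point, to show that $H^1(S,\sM)=0$.

Suppose first that $\mu(E)$ is a curve, and let $F$ be as in Proposition~\ref{P:exact}(ii). Since $\sM|_F$ has a non-zero section, we have $0\leq\deg\sM|_F\leq-G\cdot F\leq0$. So $G\cdot F=0$. Since that section is not killed by $\nabla$, Lemma~\ref{L:flat-sections} shows that $G_E$ has a horizontal component. Hence the Stein factorization is a ruling.

Now suppose that $\mu(E)$ is a point, and let $\kappa$ be the Iitaka dimension of the semiample divisor $K_E+\Delta_E$. If $\kappa=2$, then $H^1(S,\sM)=0$ by \ref{X:vanishing}(i). If $\kappa=1$, we use Lemma~\ref{L:kappa-one}.

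Let $\kappa=0$. If $G_E$ were zero, then $\nabla$ would be the connection of \ref{X:vanishing}(ii). The class of $\omega_S$ would then be non-zero, against Proposition~\ref{P:exact}(i). So $G_E\neq0$. We may also assume that $H^1(S,\sM)\neq0$.

We have $\sM^{-m}\simeq\sO(\sum m\varepsilon_jB_j)$ for some $m$. The associated normal cyclic cover of $S$ has rational singularities, and $\sM$ is a direct summand of the direct image of its structure sheaf \cite[\S3]{EV92}. So a component of this cover has positive irregularity. Let $\widetilde E$ be the normalization of $E$ in its function field.

In codimension one, the Galois cover $\widetilde E\to E$ ramifies exactly along the fractional curves, with index $r$ along a curve of coefficient $1-1/r$. So $\widetilde E$ is klt. If $\widetilde\Delta\neq0$ is the reduced preimage of the boundary curves, then $(\widetilde E,\widetilde\Delta)$ is log canonical and $K_{\widetilde E}+\widetilde\Delta\sim_\QQ0$. Thus $\widetilde E$ is an irregular uniruled surface with rational singularities. Its Albanese map is a fibration, with general fibre $\PP^1$, over a curve $\widetilde C$ of positive genus.

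By the canonical bundle formula \cite{Kol07}, the degrees of $K_{\widetilde C}$, of the discriminant and of the moduli part are non-negative and add up to $0$. So the discriminant vanishes, and $\widetilde\Delta$ has no vertical component. The Galois group preserves the Albanese fibration. The quotient is a fibration of $E$ for which all boundary curves are horizontal. Since $G_E\neq0$, it is a ruling.
\end{proof}

It remains to describe the special fibres.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Let $g\colon\widehat E\to C$ be the ruling of Proposition~\ref{P:ruling}, and let $\widehat\Delta$ be the crepant pull-back of $\Delta_E$. When $\mu(E)$ is a curve, $g$ is a Stein factorization, so it is defined before $X$ is shrunk, and the remaining assertions are local on $X$. Parts (i) and (iv) hold by \ref{X:ruling} and Proposition~\ref{P:ruling}. For (ii) and (iii), let $p\in C$ be a point whose fibre contains a boundary curve or a corner. We work over a small neighbourhood of $p$.

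Let $x$ be a local parameter at $p$, and let $y$ be a rational function whose horizontal divisor is $S_+-S_-$. Put $\Omega=\frac{dx}x\wedge\frac{dy}y$. The divisor $\dv(\Omega)+\widehat\Delta$ is supported on the fibre and numerically trivial on it. So it equals $c\dv(x)$ for some $c\in\QQ$.

Let $v$ be a divisorial valuation centred over $p$. Its log discrepancy for $(\widehat E,\widehat\Delta)$ is $A(v)-c\,v(x)$, where $A(v)\geq0$ is its log discrepancy for $C\times\PP^1$ with the boundary $\{x=0\}+\{y=0\}+\{y=\infty\}$. Note that $A$ vanishes on the valuations that are monomial in $x,y$. Since $(\widehat E,\widehat\Delta)$ is log canonical, $c\leq0$. Since it has a log canonical place over $p$, $c\geq0$. Thus $c=0$.

Put $a=\alpha_{S_+}$. The quotient $\omega_E/(y^a\Omega)$ has no horizontal zeros or poles. So
\[
 \omega_E=h\,x^ey^a\,\Omega ,
\]
where $e\in\QQ$ and a power of $h$ is a unit on $C$ at $p$. By \eqref{EQ:divisor}, $\dv(x^ey^a)$ is supported on the boundary curves.

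We claim that every component $\Gamma$ of the fibre is a boundary curve. Suppose not. Let $w$ be a positive power of $x^ey^a$ with integer exponents. Then $\ord_\Gamma(w)=0$. If $w|_\Gamma$ were non-constant, then $\ord_\Gamma$ would be monomial in $x,y$, and $\Gamma$ would be a boundary curve. So $w|_\Gamma$ is a non-zero constant.

Let $\xi$ be a scaling field near the fibre. The functions $\xi(x)$ and $\xi(y)/y$ are regular on the generic fibre, so they come from $C$. The field $\xi$ is tangent to the boundary curves and vanishes at the corners, so $\xi(x)$ vanishes at $p$. Hence $\xi$ is tangent to $\Gamma$. It follows that $\xi(w)/w$ vanishes on $\Gamma$, and therefore at $p$. Now all three terms on the right of
\[
 \frac{L_\xi\omega_E}{\omega_E}\;=\;\frac{\xi(h)}h+\frac{\xi(x^ey^a)}{x^ey^a}+x\frac d{dx}\Bigl(\frac{\xi(x)}x\Bigr)
\]
vanish at $p$, while the left side is $1$. This proves the claim.

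So all components of the fibre have $A=0$, which means that they are monomial valuations.Together with $S_\pm$, they define a fan whose support is a half-plane. The toroidal model given by this fan has the same prime divisors as $\widehat E$. Both are normal surfaces, proper over $C$, so they are isomorphic. The corners of a dlt surface are smooth points, so the fan is unimodular. In particular $S_+$ and $S_-$ do not meet over $p$. They do not meet elsewhere, because a common point would be a corner.
\end{proof}

\subsection{Removing the candidate poles that are not roots}

\begin{xpar}[Reduction to one candidate pole]\label{X:reduction}
The ring $\sB$ is the monoid ring of the monoid of birational classes with $\LL$ inverted. The powers of $\LL$ act freely on this monoid, since they shift the dimension. So $\sB$ is a free $\ZZ[\LL^{\pm1}]$-module, and we may use unique factorization of Laurent polynomials in each coordinate.

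The binomials $u_i-1$ and $u_j-1$ are coprime when $\nu_i/N_i\neq\nu_j/N_j$. So it suffices to remove one candidate pole at a time. Fix $\sigma$ such that $b_{D,x}(-\sigma)\neq0$ for all $x\in\Sigma$. After shrinking $X$ around $\Sigma$, which does not change \eqref{EQ:bir}, this holds for all $x\in D$.

Call $E_i$ {\sffamily flat} if $\nu_i=\sigma N_i$. Let $\mathscr R$ be the localization of $\sB[T^{\pm1}]$ at the elements $u_i-1$ with $E_i$ not flat. We have to show that $Z^{\bir}_{X,D,\Sigma}\in\mathscr R$. For a stratum $V$, let $\St(V)$ be the part of the sum \eqref{EQ:bir} indexed by the strata contained in $V$.
\end{xpar}

\begin{xpar}[Relations on a flat divisor]
Let $E$ be flat, and apply Theorem~\ref{T:C}. Let $\Phi_1,\dots,\Phi_l$ be the fibres of $g$ that consist of boundary curves, taken with their multiplicities. If $\tau$ is not the identity, then one of $S_\pm$ contains exactly two corners, so $l=2$. In that case put $\phi=\Phi_1-\Phi_2$. Otherwise put $\phi=\sum\Phi_i$.

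In both cases $\phi=\sum\phi_\Gamma\Gamma$ has degree $0$ on every vertical curve and on every $\tau$-exceptional curve. In particular $\phi=\tau^*\tau_*\phi$. We introduce a new variable $z$ and put
\[
 \tu_\Gamma=u_\Gamma\,z^{\phi_\Gamma}.
\]
Like $u_\Gamma$, these monomials multiply under the blow-ups in $\tau$. No boundary curve has $\alpha_\Gamma=\phi_\Gamma=0$. So $\tu_\Gamma-1$ is coprime to $u_E-1$ for every $\Gamma$.

Let $F$ be a general fibre of $g$ or a component of some $\Phi_i$. We claim that
\begin{equation}\label{EQ:relation}
 \prod_\Gamma\tu_\Gamma^{\;\Gamma\cdot F}=u_E^{-E\cdot\tau_*F},\qquad\text{with }E\cdot\tau_*F\in\ZZ .
\end{equation}
The equality holds because $\sum N_iE_i$ and $\sum\nu_iE_i$ have degree $0$ on $\tau_*F$, by Theorem~\ref{T:C}(i), and because $\phi\cdot F=0$. For the integrality, note that $E$ is smooth along $\tau(F)$ and that no fractional curve meets $\tau(F)$. So near $\tau(F)$, the reflexive hull of $\sO_Y(E)|_E$ is a line bundle. For divisible $m$, its $m$-th power agrees with $\sO_Y(mE)|_E$ outside finitely many points, and hence everywhere near $\tau(F)$.
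\end{xpar}

\begin{xpar}[Flat curves]\label{X:flat-curves}
A {\sffamily flat curve} is a component $\Gamma$ of the intersection of two flat divisors $E$ and $E'$. On $\widehat E$ it differs from $S_\pm$, so it lies in some $\Phi_i$. Hence $\Gamma\simeq\PP^1$, it maps to a point of $X$, and it contains exactly two corners. Let $\Gamma_1,\Gamma_2$ be the other boundary curves of $E$ at these corners.

Neither $\Gamma_1$ nor $\Gamma_2$ is flat. Otherwise two adjacent boundary curves of $\widehat E$ would have $\alpha=0$. By \eqref{EQ:relation}, $\alpha$ is a linear function on the fan of $\Phi_i$. It would then vanish identically, contradicting $\alpha_{S_+}\neq0$.

So no stratum lies in three flat divisors, and inclusion--exclusion gives
\begin{equation}\label{EQ:inclusion}
 Z^{\bir}_{X,D,\Sigma}\;\equiv\sum_{E\text{ flat}}\St(E)\;-\sum_{\Gamma\text{ flat curve}}\St(\Gamma)\pmod{\mathscr R}.
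\end{equation}

Put $e=-E\cdot\Gamma$ and $e'=-E'\cdot\Gamma$. Pushed down to $E$, relation \eqref{EQ:relation} reads $\tu_{\Gamma_1}\tu_{\Gamma_2}=u_E^e\tu_\Gamma^{e'}$. Write $[e]_u=(u^e-1)/(u-1)$, which is a Laurent polynomial in $u$. For a stratum $V\subset E$, let $\widetilde\St(V)$ be obtained from $\St(V)$ by writing $\tu$ in place of $u$ for each boundary curve of $E$. If $\mu(\Gamma)\in\Sigma$, then \eqref{EQ:basic} gives
\begin{equation}\label{EQ:curve}
 \widetilde\St(\Gamma)=\frac{\LL^3}{(\tu_{\Gamma_1}-1)(\tu_{\Gamma_2}-1)}
 \left(\frac{[e]_{u_E}}{\tu_\Gamma-1}+\frac{[e']_{\tu_\Gamma}}{u_E-1}+[e]_{u_E}[e']_{\tu_\Gamma}\right).
\end{equation}
Let $\widetilde\Pi_{E,\Gamma}$ be the first of these three terms, including the common factor, and let $\Pi_{E,\Gamma}$ be its value at $z=1$. If $\mu(\Gamma)\notin\Sigma$, set both equal to $0$. At $z=1$ the second term of \eqref{EQ:curve} is $\Pi_{E',\Gamma}$, and the third lies in $\mathscr R$. Thus
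\begin{equation}\label{EQ:split}
 \St(\Gamma)\equiv\Pi_{E,\Gamma}+\Pi_{E',\Gamma}\pmod{\mathscr R}.
\end{equation}
\end{xpar}

\begin{lemma}\label{L:star}
For a flat divisor $E$, we have $\St(E)\equiv\sum_\Gamma\Pi_{E,\Gamma}\pmod{\mathscr R}$, where $\Gamma$ runs over the flat curves in $E$.
\end{lemma}

\begin{proof}
By \eqref{EQ:basic}, we may compute $\widetilde\St(E)$ on $\widehat E$. We divide the terms of $(u_E-1)\widetilde\St(E)$ into groups. One group comes from $\widehat E$, $S_+$ and $S_-$. Each $\Phi_i$ gives another, from its curves and corners. The strata in a group have the same image in $X$, so each group is either fully present or absent.

Since $\{E\}=\{C\}\LL$ and $\{S_\pm\}=\{C\}$, the first group adds up to
\[
 \{C\}\LL^2\Bigl(1+\frac1{\tu_{S_+}-1}+\frac1{\tu_{S_-}-1}\Bigr).
\]
The group of $\Phi_i$ adds up to $\LL^3$ times the sum in Lemma~\ref{L:half-plane}, with the $\tu_\Gamma$ in the role of the $a_k$.

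Evaluate at the generic point of any component of the hypersurface $u_E=1$ in the torus with coordinates $\LL,T,z$. No $\tu_\Gamma$ equals $1$ there. By \eqref{EQ:relation} for a general fibre, $\tu_{S_+}\tu_{S_-}=1$, so the first group vanishes. By \eqref{EQ:relation} for the components $\Gamma_k$ of $\Phi_i$, the values $a_k$ satisfy $a_{k-1}a_{k+1}=a_k^{-\Gamma_k^2}$. The generators of the fan satisfy the corresponding relations $\mathbf n_{k-1}+\mathbf n_{k+1}=-(\Gamma_k^2)\,\mathbf n_k$. So the $a_k$ are the values of a character, and the group of $\Phi_i$ vanishes by Lemma~\ref{L:half-plane}.

The hypersurface $u_E=1$ is reduced. It follows that $\widetilde\St(E)$ can be written with only the denominators $\tu_\Gamma-1$, for boundary curves $\Gamma$ of $E$. The same is then true of
\[
 \widetilde\St(E)-\sum_{\Gamma\text{ flat}}\widetilde\Pi_{E,\Gamma}.
\]
On the other hand, \eqref{EQ:curve} expresses this difference with only the denominators $u_E-1$ and $\tu_\Gamma-1$ for non-flat $\Gamma$. Since $u_E-1$ is coprime to every $\tu_\Gamma-1$, the denominators $\tu_\Gamma-1$ with $\Gamma$ non-flat suffice. Now put $z=1$.
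\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Substitute \eqref{EQ:split} and Lemma~\ref{L:star} into \eqref{EQ:inclusion}. Each $\Pi_{E,\Gamma}$ appears once with each sign. Hence $Z^\bir_{X,D,\Sigma}\in\mathscr R$, which proves the theorem by \ref{X:reduction}.
\end{proof}

\section{Further remarks and open cases}\label{S:further}

\subsection{On the example}

\begin{xpar}
Theorems~\ref{T:A} and~\ref{T:B} together show that $-\frac3{10}$ is a root of $b_{f,0}$ for the polynomial $f$ of Theorem~\ref{T:B}. So the birational zeta function can detect Bernstein--Sato roots that the motivic zeta function misses. It was already known that a motivic pole need not be a birational pole \cite[\S1]{BBNV}. Neither set of poles therefore contains the other in general.
\end{xpar}

\subsection{On higher dimensions}

\begin{xpar}
The proof of Proposition~\ref{P:exact}(i) works in every dimension. The passage from exactness to a scaling field does not, as the following log Calabi--Yau threefold shows.

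Blow up $(\PP^1)^3$, with coordinates $x_1,x_2,y$, along the disjoint curves $\{y=0,\,x_1=1\}$ and $\{y=\infty,\,x_2=1\}$. Take as boundary the strict transform of the toric boundary. For $a_1,a_2\in\QQ\smallsetminus\ZZ$, consider the form
\[
 x_1^{a_1}x_2^{a_2}\,\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{dy}y .
\]
The complement of the boundary is the union of $\Gm^3$ and two copies of $\Af^1\times\Gm$. On each piece the twisted cohomology with compact supports vanishes, so the form is exact. However, the only logarithmic vector fields are the multiples of $y\partial_y$, and they preserve the form.

A proof of \ref{X:questions}(i) for $n\geq4$ along our lines would thus have to account for cancellations that do not come from a single torus action. That case remains open.
\end{xpar}

\begin{thebibliography}{BBNV}

\bibitem[BV]{BV} D.~Bath and W.~Veys, \emph{The Strong Monodromy Conjecture for a class of homogeneous polynomials in three variables}, arXiv:2602.20922.

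\bibitem[BBNV]{BBNV} T.~Biesbrouck, N.~Budur, J.~Nicaise and W.~Veys, \emph{Birational zeta functions}, arXiv:2509.03352.

\bibitem[BSZ]{BSZ} N.~Budur, Q.~Shi and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[EV86]{EV86} H.~Esnault and E.~Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986), 161--194.

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[Est]{Est} A.~Esterov, \emph{The monodromy conjecture for high-order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem[FM]{FM} L.-Y.~Fong and J.~McKernan, \emph{Log abundance for surfaces}, in: Flips and abundance for algebraic threefolds, Ast\'erisque \textbf{211} (1992).

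\bibitem[Fuj]{Fuj} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Lecture Notes in Math. 1016, Springer, 1983, 134--142.

\bibitem[Kol07]{Kol07} J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 134--162.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[Loe]{Loe} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

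\bibitem[Mal]{Mal} B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983), 243--267.

\bibitem[NPV]{NPV} J.~Nicaise, N.~Potemans and W.~Veys, \emph{The dlt motivic zeta function is not well-defined}, arXiv:2112.00609.

\bibitem[OX]{OX} Y.~Odaka and C.~Xu, \emph{Log-canonical models of singular pairs and its applications}, Math. Res. Lett. \textbf{19} (2012), 325--334.

\bibitem[Vey93]{Vey93} W.~Veys, \emph{Poles of Igusa's local zeta function and monodromy}, Bull. Soc. Math. France \textbf{121} (1993), 545--598.

\bibitem[Vey06]{Vey06} W.~Veys, \emph{Vanishing of principal value integrals on surfaces}, J. Reine Angew. Math. \textbf{598} (2006), 139--158.

\bibitem[Wal]{Wal} U.~Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. \textbf{207} (2017), 1239--1287.

\bibitem[Xu]{Xu} C.~Xu, \emph{Motivic zeta function via dlt modification}, arXiv:1408.4708.

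\end{thebibliography}

\end{document}
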